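# Scalar Curvature Rigidity for Open Sets of Metrics in Odd Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N$ be a closed oriented Riemannian $n$-manifold with positive curvature operator $R$. Call $N$ *area rigid* if every area non-increasing spin map $f:M\to N$ of nonzero degree with $Sc_M\ge Sc_N\circ f$ is a Riemannian covering. For even $n\ge 4$ this always holds, by a theorem of Goette and Semmelmann. For odd $n$ it is an open problem, solved for special metrics such as convex hypersurfaces and symmetric spaces.

Let $n\ge3$ be odd and let $R\ge\kappa>0$. We prove that $N$ is area rigid if it contains a hypersurface with a collar of width $w$ on which $R\le w^{-2}$, and whose shape operator $S$ satisfies
$$\sup|S|+w\sup|d^\nabla S|\le \varepsilon_n\,\kappa w. \tag{A}$$
We also prove that the rigidity of strictly convex hypersurfaces is stable under perturbation of the metric. Both results hold for products. They give $C^2$-open sets of area rigid metrics with arbitrarily small pinching constant and with no assumption of symmetry or embeddability. The problem for an arbitrary metric with $R>0$ is not settled here.

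## 0. Introduction

**0.1.** Let $M$ and $N$ be closed connected oriented Riemannian manifolds of the same dimension $n$, and let $f:M\to N$ be smooth. The map $f$ is *area non-increasing* if $|\Lambda^2df|\le1$ in the operator norm. It is a *spin map* if $w_2(M)=f^*w_2(N)$. We say that $N$ is *area rigid* if every such map of nonzero degree which satisfies
$$Sc_M\ge Sc_N\circ f \tag{0.1}$$
is a Riemannian covering.

Round spheres of dimension at least 3 are area rigid by Llarull's theorem [Ll]. Goette and Semmelmann [GS] extended this to all $N$ with curvature operator $R\ge0$, with $Sc>2\,Ric>0$, and with $\chi(N)\neq0$. Their Dirac operator is twisted by the spinor bundle of $N$, and its index is $\chi(N)\deg f$.

For odd $n$ this index vanishes. (The treatment of odd dimensions in [GS] is corrected in [Go]. A mod 2 index exists when $n\equiv1 \bmod 4$, but it says nothing when $n\equiv 3 \bmod 4$ or when $\deg f$ is even.) Li, Su and Wang [LSW] replaced the index by a spectral flow and proved rigidity for strictly convex hypersurfaces of $\mathbb R^{n+1}$. Products of such hypersurfaces are treated in [LZ] and [FSS]. Compact semisimple Lie groups and compact symmetric spaces are treated in [Bi] and [Sy].

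All of these metrics satisfy identities which a small perturbation destroys. In the first question following Theorem A of [FSS], the authors ask how to remove the embedding hypothesis in odd dimensions. They point out that one lacks odd K-theory cycles which are sufficiently coupled to a general metric.

In this paper we construct such cycles for open sets of metrics. If $\Sigma\subset N$ is a hypersurface with unit normal $\nu$, let $SY=\nabla_Y\nu$ be its shape operator. By the Codazzi equation, $d^\nabla S(Y,Z)=R(Y,Z)\nu$. We will prove

**Theorem 0.1.** *For each odd $n\ge3$ there is $\varepsilon_n>0$ with the following property. Let $N$ be a closed connected oriented $n$-manifold with $R\ge\kappa>0$. Let $\Sigma\subset N$ be a closed connected two-sided hypersurface. Assume that the normal exponential map embeds $\Sigma\times[-w,w]$, that $R\le w^{-2}$ on its image, and that*
$$\sup_\Sigma|S|+w\sup_\Sigma|d^\nabla S|\le\varepsilon_n\,\kappa w. \tag{0.2}$$
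*Then $N$ is area rigid.*

Away from the collar nothing is assumed except $R\ge\kappa$. In particular, every metric on $S^n$ with $R>0$ and a reflection symmetry has a $C^2$-neighborhood consisting of area rigid metrics. See Corollary 4.4.

The second result concerns the metrics of [LSW].

**Theorem 0.2.** *Let $n\ge3$ be odd. Let $(N,g_0)$ be a closed connected hypersurface of $\mathbb R^{n+1}$ with positive principal curvatures, and let $\kappa>0$. Then there is $\eta>0$ such that every smooth metric $g_1$ on $N$ with*
$$\|g_1-g_0\|_{C^1}\le\eta,\qquad R_{g_1}\ge\kappa,\qquad Sc_{g_1}\ge Sc_{g_0}-\eta \tag{0.3}$$
*is area rigid.*

The curvature tensor of $g_1$ need not be close to that of $g_0$. If $\kappa$ is less than the minimum of $R_{g_0}$, then (0.3) holds on a $C^2$-neighborhood of $g_0$. Long ellipsoids show that the pinching constant can be arbitrarily small.

Both theorems extend to the setting of [FSS].

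**Theorem 0.3.** *Let $N=N_0\times N_1\times\cdots\times N_k$ with $k\ge1$. Assume that $N_0$ is closed, connected and oriented, with $R\ge0$ and $\chi(N_0)\ne0$; it may be a point. Assume that each of $N_1,\dots,N_k$ is as in Theorem 0.1 or Theorem 0.2. Let $f=(f_0,\dots,f_k):M\to N$ be a spin map of nonzero degree which satisfies (0.1), and let each $f_i$ be area non-increasing. Then $Sc_M=Sc_N\circ f$. If also $Ric_{N_0}>0$, then $N$ is area rigid.*

These results fall short of a full answer to the question in [FSS]. We do not know whether every metric with $R>0$ on $S^n$ is area rigid, even for $n=3$.

The proof of Theorem 0.1 produces a loop of connections on $TN\oplus\mathbb R$. We cut $N$ along $\Sigma$ and reglue the bundle by a rotation in the plane spanned by $\nu$ and the trivial summand. A full turn gives a bundle over $N\times S^1$ with Euler number $\pm\chi(\Sigma)$. After a rotation, the two inward normals are no longer opposite, so one can lower the curvature on both sides of $\Sigma$ at once. This gain pays for the failure of $\Sigma$ to be totally geodesic. The estimate which expresses this is Theorem 2.5.

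**0.2.** The Clifford estimate in Proposition 1.1 and the analysis of equality are from [GS]. We recall their proofs in the Appendix. The use of a loop of connections in odd dimensions, and the loop for a convex hypersurface which is perturbed in §5, are from [LSW]. Long circle factors were used in [Ll], and families with several parameters in [LZ] and [FSS]. The Euler number of an even-dimensional slice plays a related role for warped products in [BBHW]. What we add is a strict curvature inequality along the loop, which is what allows the metric to be perturbed.

## 1. Preliminaries

**1.1.** Throughout, $C$ denotes a positive constant which depends only on $n$ and may change from line to line. For a Euclidean space $E$ we identify $\Lambda^2E$ with $\mathfrak{so}(E)$ by
$$(u\wedge v)z=\langle v,z\rangle u-\langle u,z\rangle v .$$
The curvature of a metric connection on a bundle $E\to N$ is then a map $F:\Lambda^2TN\to\Lambda^2E$. The curvature operator of the unit sphere is the identity, and in general $Sc=2\operatorname{tr}R$. An *algebraic curvature operator* is a symmetric endomorphism of $\Lambda^2T$ which satisfies the first Bianchi identity.

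**1.2.** Let $T$ and $E$ be Euclidean spaces of dimensions $n$ and $n+1$. Let $F:\Lambda^2T\to\Lambda^2E$ and $A:\mathbb R^m\to T$ be linear. Write $c$ and $\hat c$ for the maps from the exterior algebras of $\mathbb R^m$ and $E$ to their complex Clifford algebras, so that $c(e_i)^2=-1$ and $c(e_i\wedge e_j)=c(e_i)c(e_j)$. Put
$$|F|_A=2\,\Big\|\sum_{i<j}c(e_i\wedge e_j)\otimes\hat c\big(F(Ae_i\wedge Ae_j)\big)\Big\|, \tag{1.1}$$
where the norm on the right is the operator norm. This does not depend on the orthonormal basis $e_i$. Now put
$$\|F\|=\sup\{\,|F|_A \;:\; m\ge1,\ |\Lambda^2A|\le1\,\}. \tag{1.2}$$

Then $\|\cdot\|$ satisfies the triangle inequality and is unchanged by isometries of $E$. One can choose the basis so that $Ae_i=0$ for $i>n$. Hence
$$\|F\|\le C|F|. \tag{1.3}$$
By homogeneity, for any linear map $L:T'\to T$ one has
$$|F|_A\le|\Lambda^2A|\,\|F\|,\qquad \|F\circ\Lambda^2L\|\le|\Lambda^2L|\,\|F\|. \tag{1.4}$$

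For an algebraic curvature operator $R$ on $T$, put $Sc=2\operatorname{tr}R$ and $Sc^A=2\operatorname{tr}(\Lambda^2A^*\,R\,\Lambda^2A)$. We regard $T$ as a subspace of $E$.

**Proposition 1.1** ([GS]). *If $R\ge0$ is an algebraic curvature operator, then*
$$|R|_A\le(Sc\cdot Sc^A)^{1/2},\qquad Sc^A\le|\Lambda^2A|^2\,Sc. \tag{1.5}$$
*In particular $\|R\|\le Sc$.*

See §A.1.

**1.3.** Let $N$ be a closed oriented Riemannian manifold of odd dimension $n\geq 3$. From now on let
$$E=TN\oplus\mathbb R e_0 ,$$
and let $\nabla$ be the sum of the Levi-Civita connection and the trivial connection. For a section $V$ of $E$, define a metric connection by
$$\nabla^V_Y=\nabla_Y+V\wedge Y. \tag{1.6}$$

**Lemma 1.2.** *The curvature of $\nabla^V$ is*
$$F^V(Y\wedge Z)=R(Y\wedge Z)+\nabla_YV\wedge Z+Y\wedge\nabla_ZV-|V|^2\,Y\wedge Z+\langle V,Y\rangle V\wedge Z-\langle V,Z\rangle V\wedge Y. \tag{1.7}$$

**Proof.** The Levi-Civita connection is torsion free, so the second and third terms are the exterior covariant derivative of $Y\mapsto V\wedge Y$. The last three terms are $[V\wedge Y,V\wedge Z]$, as one sees from $[B,u\wedge v]=Bu\wedge v+u\wedge Bv$. QED

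In particular, for a constant $\sigma$ the connection $\nabla^{\sigma e_0}$ has curvature $R-\sigma^2$. If $R\ge\sigma^2$, then Proposition 1.1 gives
$$\|F^{\sigma e_0}\|\le Sc-n(n-1)\sigma^2. \tag{1.8}$$

**1.4.** A *comparison loop* for $N$ is a smooth oriented Euclidean bundle $\mathcal E$ of rank $n+1$ over $N\times S^1$, with a metric connection, which has the three properties below. Here $\mathcal E_\theta$ is the restriction to $N\times\{\theta\}$, and $F_\theta$ is its curvature.

- **(L1)** The Euler number of $\mathcal E$ is nonzero, and $\mathcal E_\theta\cong E$ as a bundle.
- **(L2)** $\|F_\theta\|\le Sc$ on $N$, for every $\theta$.
- **(L3)** For every $\theta$, either the inequality in (L2) is strict at some point, or $\mathcal E_\theta$ with its connection is isomorphic to $(E,\nabla)$.

**Remark 1.3.** Only the connections on the slices matter, since any smooth family of these extends to a connection over $N\times S^1$. Also, one may pull a comparison loop back by the double cover of $S^1$. This doubles the Euler number. By the Künneth formula, it makes $w_2(\mathcal E)$ equal to the pullback of $w_2(N)$. We always do this before using a loop.

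## 2. Lowering the curvature along a hypersurface

**2.1.** In this section and the next, $N$, $\Sigma$, $\kappa$ and $w$ are as in Theorem 0.1. Write $\mu$ for the left side of (0.2). Two small constants will be chosen, first $\delta=\delta_n$ and then $\varepsilon=\varepsilon_n$. Put
$$s=\delta\kappa w .$$
Since $\kappa w^2\le1$, one has
$$sw\le\delta,\qquad s^2\le\delta^2\kappa,\qquad \mu w\le\varepsilon,\qquad \mu\le(\varepsilon/\delta)\,s. \tag{2.1}$$

Identify the collar with $\Sigma\times[-w,w]$. Let $r$ be the second coordinate, let $\pi$ be the projection to $\Sigma$, and let $\nu=\partial_r$. Let $\widehat N$ be $N$ cut open along $\Sigma$. Its boundary consists of two copies $\Sigma_+$ and $\Sigma_-$ of $\Sigma$, adjacent to $r>0$ and $r<0$ respectively. The function $u=|r|$ is smooth on the collar in $\widehat N$.

Define
$$\chi(u)=\exp\Big(-\frac{u}{w-u}\Big)\quad(0\le u<w),\qquad \chi(u)=0\quad(u\ge w).$$
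Then $\chi(0)=1$ and $\chi'\le0$. Furthermore
$$\chi\le w|\chi'|\le C. \tag{2.2}$$
Let $h=\int_0^u\chi$, extended as a constant outside the collar. Thus $h$ is smooth on $\widehat N$, and $\nabla h=\pm\chi\nu$ on the side $\pm r\ge0$. Let $H$ be the Hessian of $h$, regarded as an endomorphism.

**Lemma 2.1.** *If $\varepsilon$ is small, then on the collar*
$$-2/w\le\operatorname{Hess}u\le\mu. \tag{2.3}$$
*The projection $\pi$ distorts lengths on each level set of $r$ by a factor of at most $e^2$. Moreover*
$$|H|\le C/w,\qquad \operatorname{tr}H\le-\tfrac12|\chi'|. \tag{2.4}$$

**Proof.** Along a normal geodesic, the shape operator $S_u$ of the level sets of $u$ satisfies
$$S_u'+S_u^2+R(\cdot,\nu)\nu=0,$$
where $0\le R(\cdot,\nu)\nu\le w^{-2}$ and $|S_0|\le\mu$. Riccati comparison gives
$$-w^{-1}\tan\big(u/w+\arctan(\mu w)\big)\le S_u\le\mu .$$
If $\mu w\le1/10$, the tangent is less than 2. This proves (2.3), and the statement about $\pi$ follows by integration.

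Now $H=\chi'\,du\otimes du+\chi\operatorname{Hess}u$. So (2.2) and (2.3) give the bound on $|H|$. They also give
$$\operatorname{tr}H\le-|\chi'|+(n-1)\mu\chi\le-\big(1-(n-1)\varepsilon\big)|\chi'| .$$
QED

**2.2.** Let $t\in[0,2\pi]$, and put $a=\cos(t/2)$ and $b=\sin(t/2)\ge0$. Let $\rho_t$ be the automorphism of $E|_\Sigma$ which fixes $T\Sigma$ and satisfies
$$\rho_te_0=\cos t\;e_0+\sin t\;\nu,\qquad \rho_t\nu=\cos t\;\nu-\sin t\;e_0 .$$
We use the same formulas for negative angles. On $\widehat N$ define
$$V=s\,(a\,e_0+b\,\nabla h). \tag{2.5}$$
Note that $|V|\le s$. On $\Sigma_\pm$ the section $V$ takes the value
$$V_\pm=s\,\rho_{\pm t/2}\,e_0. \tag{2.6}$$

Next put
$$W_\pm=\tfrac12(\rho_{\pm t}\nu-\nu),\qquad B_\pm(Y)=SY\wedge W_\pm\quad(Y\in T\Sigma). \tag{2.7}$$
One has $|W_\pm|=b$. Identify $E$ over the collar with $\pi^*(E|_\Sigma)$ by $\nabla$-parallel transport along the normal geodesics. Let $B$ be the $\mathfrak{so}(E)$-valued 1-form which equals $\pi^*B_\pm$ on the side $\pm r\ge0$. Define a smooth metric connection on $E$ over $\widehat N$ by
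$$\nabla_{(t)}=\nabla^V+\chi B. \tag{2.8}$$
For $t=0$ and $t=2\pi$ one has $b=0$ and $\rho_t=1$. Therefore
$$\nabla_{(0)}=\nabla^{se_0},\qquad \nabla_{(2\pi)}=\nabla^{-se_0}. \tag{2.9}$$

**Lemma 2.2.** *The map $\rho_t:E|_{\Sigma_-}\to E|_{\Sigma_+}$ intertwines the restrictions of $\nabla_{(t)}$ to $\Sigma_-$ and $\Sigma_+$.*

**Proof.** Let $D$ be the connection on $E|_\Sigma$ which is the Levi-Civita connection of $\Sigma$ on $T\Sigma$, and for which $\nu$ and $e_0$ are parallel. Then $\nabla_Y=D_Y+SY\wedge\nu$ for $Y\in T\Sigma$. So the restriction of $\nabla_{(t)}$ to $\Sigma_\pm$ is
$$D_Y+SY\wedge(\nu+W_\pm)+V_\pm\wedge Y .$$
Now $\rho_t$ commutes with $D$ and fixes $Y$ and $SY$. By (2.6), $\rho_tV_-=V_+$. By (2.7),
$$\rho_t(\nu+W_-)=\tfrac12(\rho_t\nu+\nu)=\nu+W_+ .$$
QED

**2.3.** We now estimate the curvature $F_{(t)}$ of $\nabla_{(t)}$. We first deal with $\nabla^V$.

**Lemma 2.3.** *If $\delta$ is small, and $\varepsilon$ is as in Lemma 2.1, then*
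$$\|F^V\|\le Sc-s^2a^2-\tfrac32\,sb\,|\chi'|. \tag{2.10}$$

**Proof.** One has $\nabla_YV=sb\,HY$. Put $(H\wedge1)(Y\wedge Z)=HY\wedge Z+Y\wedge HZ$. By (1.7), $F^V=\widetilde R+Q$, where
$$\widetilde R=R-s^2a^2+sb\,H\wedge1$$
and
$$Q(Y\wedge Z)=-s^2b^2\chi^2\,Y\wedge Z+\langle V,Y\rangle V\wedge Z-\langle V,Z\rangle V\wedge Y .$$

Since $H$ is symmetric, $\widetilde R$ is an algebraic curvature operator. By (2.1) and (2.4),
$$\widetilde R\ge(1-\delta^2-C\delta)\,\kappa ,$$
so $\widetilde R\ge0$ if $\delta$ is small. The trace of $H\wedge1$ is $(n-1)\operatorname{tr}H$. Thus Proposition 1.1 and (2.4) give
$$\|\widetilde R\|\le Sc-n(n-1)s^2a^2-(n-1)\,sb\,|\chi'|. \tag{2.11}$$

For tangent $Y$ one has $|\langle V,Y\rangle|\le sb\chi|Y|$. Hence, by (1.3), (2.2) and (2.1),
$$\|Q\|\le Cs^2b\chi\le C\delta\,sb\,|\chi'| .$$
Since $n-1\ge2$, the lemma follows for small $\delta$. QED

We fix $\delta$ from now on.

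**Lemma 2.4.** *One has $\|F_{(t)}-F^V\|\le C\,b\,\mu\,|\chi'|$.*

**Proof.** In the identification of §2.2, write $\nabla=\pi^*(\nabla|_\Sigma)+\alpha$. Then $\alpha(\nu)=0$, $\alpha$ vanishes for $r=0$, and $\partial_r\alpha=R(\nu,\cdot)$. By Lemma 2.1,
$$|\alpha|\le C/w,\qquad |B|\le Cb\mu. \tag{2.12}$$

The section $W_\pm$ is $D$-parallel. So $d^DB_\pm=d^\nabla S\wedge W_\pm$, and this has norm at most $Cb\mu/w$.

The connections $\nabla^V$ and $\pi^*D$ differ by the sum of three 1-forms. These are $\pi^*(S\wedge\nu)$, the form $\alpha$, and $Y\mapsto V\wedge Y$. Each has norm at most $C/w$, by (2.1) and (2.12). Consequently
$$|d^{\nabla^V}B|\le Cb\mu/w .$$

Finally,
$$F_{(t)}-F^V=d\chi\wedge B+\chi\,d^{\nabla^V}B+\tfrac12\chi^2[B\wedge B].$$
Since $b\mu\le 1/w$, the right side has norm at most $Cb\mu(|\chi'|+\chi/w)$. Now apply (2.2) and (1.3). QED

By (2.1), the bound in Lemma 2.4 is at most $C(\varepsilon/\delta)\,sb\,|\chi'|$. Choose $\varepsilon$ so small that $C\varepsilon/\delta\le\frac12$. We have proved

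**Theorem 2.5.** *For every $t\in[0,2\pi]$ one has, on all of $\widehat N$,*
$$\|F_{(t)}\|\le Sc-s^2\cos^2(t/2)-s\sin(t/2)\,|\chi'|. \tag{2.13}$$

## 3. A loop with nonzero Euler number

**3.1.** Write $S^1$ as the union of two closed arcs $I$ and $I'$ with the same endpoints. Along $I$, let $\sigma=\sigma(\theta)$ increase from $-s$ to $s$. Along $I'$, let $t=t(\theta)$ increase from $0$ to $2\pi$. Take both functions smooth, and constant near the endpoints.

For $\theta\in I$, give $E$ the connection $\nabla^{\sigma e_0}$. For $\theta\in I'$, glue $E|_{\Sigma_-}$ to $E|_{\Sigma_+}$ by $\rho_t$, and use the connection $\nabla_{(t)}$. By (2.9), these pieces fit together. The result is an oriented Euclidean bundle $\mathcal E^0$ over $N\times S^1$. It has a family of connections which is smooth over $\widehat N\times S^1$. By Lemma 2.2, the two restrictions of this family to $\Sigma$ agree.

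**Proposition 3.1.** *The Euler number of $\mathcal E^0$ is $\pm2$.*

**Proof.** Outside the collar, $e_0$ is a nowhere vanishing section. Over the collar,
$$\mathcal E^0=\pi^*T\Sigma\oplus L,$$
where $L$ is spanned by $e_0$ and $\nu$. The plane bundle $L$ is pulled back from the annulus $[-w,w]\times S^1$. There it is glued along $r=0$ by a loop of rotations of degree $\pm1$.

Hence $e_0$ extends from the boundary of the annulus to a section of $L$ with exactly one zero, which is transverse. Add a vector field on $\Sigma$ with nondegenerate zeros, multiplied by a function of $r$ which is positive for $|r|<w$ and vanishes at $r=\pm w$. Counting the zeros of the sum gives the Euler number $\pm\chi(\Sigma)$.

By the Gauss equation, the curvature operator of $\Sigma$ is at least $\kappa-\mu^2\ge(1-\varepsilon^2)\kappa>0$. Also $\Sigma$ is closed, connected and orientable. By Meyer's theorem [Me], such a manifold is a real homology sphere. Since its dimension is even, $\chi(\Sigma)=2$. QED

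**3.2.** It remains to make the family smooth across $\Sigma$. Let $J\subset I$ be the set where $|\sigma|<s/2$. For $u\le w/2$ one has $|\chi'|\ge1/(ew)$. Also $a^2+b\ge1$. So (1.8) and (2.13) give a constant $\eta_0>0$ such that the curvature $F^0_\theta$ of the family satisfies
$$\|F^0_\theta\|\le Sc-\eta_0\qquad(\theta\notin J,\ u\le w/2). \tag{3.1}$$

Let $0<\ell<w/2$ and $\eta>0$. Choose a smooth odd nondecreasing function $\gamma$ which vanishes near $0$, satisfies $\gamma(r)=r$ for $|r|\ge\ell$, and has $\gamma'\le1+\eta$. Choose a smooth function $\tau:S^1\to[0,1]$ which is $0$ on $J$ and is $1$ on a neighborhood of $I'$.

Define $p_\theta:N\to N$ to be the identity outside the collar, and on the collar put
$$p_\theta(x,r)=\big(x,\;(1-\tau(\theta))\,r+\tau(\theta)\,\gamma(r)\big).$$
By (2.3), the Lipschitz constant of $p_\theta$ is at most $(1+\eta)e^{2\ell/w}$. Let $P(y,\theta)=(p_\theta(y),\theta)$. Let $\mathcal E=P^*\mathcal E^0$, with the pulled back family of connections.

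**Lemma 3.2.** *The bundle $\mathcal E$ and its family of connections are smooth.*

**Proof.** Over the interior of $I$ nothing has been cut. So consider an open arc containing $I'$ on which $\tau=1$.

Near $\Sigma$, the map $P$ factors through $\Sigma\times S^1$. Over this set, $\mathcal E^0$ and its connections are smooth, by Lemma 2.2. On the complement of $\Sigma$, the map $P$ lifts to a smooth map into $\widehat N\times S^1$, where again everything is smooth. The two descriptions agree on the overlap. QED

The map $P$ is homotopic to the identity, so Proposition 3.1 gives (L1).

If $\theta\in J$ or $u>\ell$, then $p_\theta$ is the identity near the point in question. There (L2) follows from (1.8) and (2.13). If $\theta\notin J$ and $u\le\ell$, then (1.4) and (3.1) give
$$\|F_\theta\|(y)\le(1+\eta)^2e^{4\ell/w}\,\big(Sc(p_\theta y)-\eta_0\big).$$
The right side is less than $Sc(y)$ once $\ell$ and $\eta$ are small. This proves (L2), and it proves (L3) for $\theta\notin J$.

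For $\theta\in J$ the connection is $\nabla^{\sigma e_0}$. Either $\sigma=0$ and this is $\nabla$, or the inequality is strict by (1.8). We have proved

**Theorem 3.3.** *Every manifold satisfying the hypotheses of Theorem 0.1 has a comparison loop.*

## 4. Consequences of Theorem 3.3

**4.1.** Let $N=N_0\times N_1\times\cdots\times N_k$ with $k\geq 1$, where $N_0$ is as in Theorem 0.3. For $i\ge1$, assume that $N_i$ is closed, connected and oriented, has odd dimension at least 3, has $R_i>0$, and has a comparison loop $\mathcal E_i$.

Let $f:M\to N$ be a spin map of nonzero degree. For $\theta\in T^k=(S^1)^k$, define a continuous function on $M$ by
$$U_\theta=Sc_M-|R_0|_{df_0}-\sum_{i=1}^k|F_{i,\theta_i}|_{df_i}. \tag{4.1}$$

**Proposition 4.1.** *If $U_\theta\ge0$ for every $\theta$, then $U_\theta$ vanishes identically for some $\theta$.*

**Proof.** Suppose not. Since $M$ is connected, the lowest eigenvalue of $4\,d^*d+U_\theta$ is then positive for each $\theta$. By compactness of $T^k$, it is at least some $\lambda>0$.

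Give $X=M\times T^k$ the metric $g_M+L^2\sum d\theta_i^2$. Let $\mathcal F$ be the pullback to $X$ of $TN_0\oplus\mathcal E_1\oplus\cdots\oplus\mathcal E_k$. Its rank equals $\dim X$, which is even. By Remark 1.3, $w_2(\mathcal F)=w_2(X)$. So the tensor product of the local spinor bundles of $TX$ and $\mathcal F$ is globally defined. Let $\mathcal D$ be its Dirac operator, graded by the product of the two chiralities.

The Atiyah–Singer theorem (see [LM]) gives
$$\operatorname{ind}\mathcal D=\pm\big\langle\hat A(TX)\,\hat A(\mathcal F)^{-1}e(\mathcal F),[X]\big\rangle=\pm\big\langle e(\mathcal F),[X]\big\rangle, \tag{4.2}$$
since $e(\mathcal F)$ has top degree. Up to sign, this number is the product of $\deg f$, $\chi(N_0)$ and the Euler numbers of the $\mathcal E_i$. It is therefore nonzero.

The Lichnerowicz formula reads
$$\mathcal D^2=\nabla^*\nabla+\tfrac14Sc_M+\mathcal K .$$
By (1.1), the part of $\mathcal K$ in which both directions are tangent to $M$ has norm at most $\frac14(Sc_M-U_\theta)$. The rest of $\mathcal K$ is $O(1/L)$. Applying Kato's inequality on each slice $M\times\{\theta\}$, one obtains
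$$\int_X|\mathcal D\psi|^2\ge\int_X\Big(\big|d_M|\psi|\big|^2+\tfrac14U_\theta|\psi|^2-O(1/L)|\psi|^2\Big)\ge\big(\tfrac14\lambda-O(1/L)\big)\int_X|\psi|^2 .$$
So $\mathcal D$ is invertible for large $L$. This contradicts (4.2). QED

**Theorem 4.2.** *The conclusions of Theorem 0.3 hold for every product $N$ as in §4.1.*

**Proof.** Assume (0.1), and assume that each $f_i$ is area non-increasing. Then $U_\theta\ge0$ for all $\theta$, by (L2) and Proposition 1.1. By Proposition 4.1, there is a $\theta$ with $U_\theta\equiv0$.

Each $f_i$ is surjective, because $\deg f\neq0$. So no inequality in (L2) is strict anywhere at this $\theta$. By (L3), each $\mathcal E_{i,\theta_i}$ carries the connection $\nabla$. Hence, at every point of $M$,
$$Sc_M=\sum_{i=0}^k|R_i|_{df_i}\le\sum_{i=0}^k\big(Sc_i\cdot Sc_i^{\,df_i}\big)^{1/2}\le\sum_{i=0}^kSc_i\le Sc_M .$$
Thus $Sc_M=Sc_N\circ f$, and $Sc_i^{\,df_i}=Sc_i$ for each $i$. Summing over $i$ gives
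$$Sc_N^{\,df}=Sc_N. \tag{4.3}$$

Now assume that $f$ itself is area non-increasing and that $Ric_{N_0}>0$. Then $Ric_N>0$. Since $\dim N_1\ge3$, every tangent vector of $N$ is orthogonal to a plane tangent to $N_1$, and such a plane has positive curvature. So $Sc_N>2Ric_N$. By (4.3) and §A.2, the map $df$ is an isometry at every point. Hence $f$ is a Riemannian covering. QED

**4.2.** Take $k=1$ and let $N_0$ be a point. Theorems 3.3 and 4.2 then give

**Theorem 4.3.** *Every manifold satisfying the hypotheses of Theorem 0.1 is area rigid.*

**Corollary 4.4.** *Let $g_0$ be a metric with $R>0$ on a closed connected oriented manifold of odd dimension $n\ge3$. Assume that $g_0$ has a closed two-sided totally geodesic hypersurface. Then all metrics in a $C^2$-neighborhood of $g_0$ are area rigid.*

**Proof.** Let $\Sigma$ be a component of the hypersurface. Choose $\kappa>0$ less than the minimum of $R$. Choose $w$ so small that the collar is embedded and $R<w^{-2}$. These conditions persist for metrics $C^2$-close to $g_0$. The tensors $S$ and $d^\nabla S=R(\cdot,\cdot)\nu$ of the fixed hypersurface $\Sigma$ depend continuously on the 2-jet of the metric, and they vanish for $g_0$. So (0.2) holds near $g_0$. QED

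**Remark 4.5.** A hypersurface fixed pointwise by a nontrivial isometry of $(S^n,g_0)$ is totally geodesic and two-sided. This gives the statement about reflections in §0.1.

## 5. The case where the metric is near a convex hypersurface

**5.1.** Let $(N,g_0)$ and $\kappa$ be as in Theorem 0.2. In this section $\nu$ is the outer unit normal of $N$ in $\mathbb R^{n+1}$, and $S>0$ is the shape operator. Thus $R_{g_0}=\Lambda^2S$ and $d^\nabla S=0$. Fix $s>0$ with $s\le S$ and $s^2\le\kappa$.

For $v\in[0,1]$, put $P_v=(1-v)s+vS$ and
$$\nabla^{\pm,v}_Y=\nabla_Y\pm e_0\wedge P_vY. \tag{5.1}$$
For $v=0$ this is $\nabla^{\pm se_0}$. Since $d^\nabla P_v=0$, the curvature of (5.1) is the algebraic curvature operator $\Lambda^2S-\Lambda^2P_v$. This is nonnegative, because $P_v$ commutes with $S$ and $s\le P_v\le S$. By Proposition 1.1,
$$\|F^{\pm,v}\|_{g_0}\le Sc_{g_0}-n(n-1)s^2. \tag{5.2}$$

For $v=1$ the connections are flat. Indeed, the map $\Phi_\pm:E\to N\times\mathbb R^{n+1}$, which is the inclusion on $TN$ and sends $e_0$ to $\mp\nu$, carries $\nabla^{\pm,1}$ to the trivial connection.

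**Theorem 5.1.** *If $\eta$ is small, then every metric $g_1$ satisfying (0.3) has a comparison loop.*

**Proof.** Identify $(TN,g_1)$ with $(TN,g_0)$ by the positive self-adjoint isometry between them. The connections $\nabla_1^{\sigma e_0}$ of $g_1$ then become metric connections on $E$. They differ from the connections $\nabla^{\sigma e_0}$ of $g_0$ by $O(\eta)$ in the $C^0$ norm. Consider the following path, parametrized so as to be stationary near the junctions:

1. the connections $\nabla^{-,v}$, with $v$ going from $1$ to $0$;
2. the line segment from $\nabla^{-se_0}$ to $\nabla_1^{-se_0}$;
3. the connections $\nabla_1^{\sigma e_0}$, with $\sigma$ going from $-s$ to $s$;
4. the line segment from $\nabla_1^{se_0}$ to $\nabla^{se_0}$;
5. the connections $\nabla^{+,v}$, with $v$ going from $0$ to $1$.

We first check (L2) and (L3). By (1.4), $\|F\|_{g_1}\le(1+O(\eta))\|F\|_{g_0}$ for every $F$. So (5.2) and (0.3) give
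$$\|F\|_{g_1}\le Sc_{g_1}-s^2 \tag{5.3}$$
on the first and last pieces, if $\eta$ is small. On the middle piece, (1.8) applies to $g_1$. It gives a strict inequality for $\sigma\ne0$, and it gives (5.3) for $\sigma=\pm s$.

On a segment between connections with curvatures $F'$ and $F''$ and difference $\beta$, the curvature is
$$(1-x)F'+xF''-\tfrac12x(1-x)[\beta\wedge\beta],\qquad 0\le x\le1 .$$
Here $\beta=O(\eta)$. By the triangle inequality and (1.3), the norm is at most $Sc_{g_1}-s^2+O(\eta^2)$. This is less than $Sc_{g_1}$ for small $\eta$. So (L2) and (L3) hold.

We now close the path. The trivializations $\Phi_+$ and $\Phi_-$ induce opposite orientations. Let $\varrho$ be a fixed reflection of $\mathbb R^{n+1}$, and glue the two ends by $\Phi_-^{-1}\varrho\,\Phi_+$. This preserves the orientation and the flat connection.

The section $e_0$ vanishes nowhere along the path. At the two ends it gives the maps $\nu$ and $\varrho\circ(-\nu)$ from $N$ to $S^n$. Since $n$ is odd, their degrees are $1$ and $-1$. The Euler number is, up to sign, the difference of these degrees. This proves (L1). QED

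**5.2.** Theorems 5.1 and 4.2 imply Theorem 0.2. Together with Theorem 3.3, they imply Theorem 0.3.

## Appendix

**A.1.** We recall the proof of Proposition 1.1, following [GS]. Since $R\ge0$, one can write
$$R=\sum_k\langle\beta_k,\cdot\rangle\,\beta_k,\qquad \beta_k\in\Lambda^2T .$$
The Bianchi identity says that $\sum_k\beta_k\wedge\beta_k=0$. Put $\alpha_k=\Lambda^2A^*\beta_k$. Then also $\sum_k\alpha_k\wedge\alpha_k=0$. The operator in (1.1) is $\sum_kc(\alpha_k)\otimes\hat c(\beta_k)$.

For a 2-form $\alpha$, the element $c(\alpha)$ is skew-adjoint, and $c(\alpha)^2=-|\alpha|^2+c(\alpha\wedge\alpha)$. Therefore
$$\sum_kc(\alpha_k)c(\alpha_k)^*=\sum_k|\alpha_k|^2=\tfrac12Sc^A,\qquad \sum_k\hat c(\beta_k)^*\hat c(\beta_k)=\sum_k|\beta_k|^2=\tfrac12Sc. \tag{A.1}$$
The Cauchy–Schwarz inequality for operators gives the first inequality in (1.5). The second follows from $|\alpha_k|\le|\Lambda^2A|\,|\beta_k|$.

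**A.2.** Let $R\ge0$ be an algebraic curvature operator on $T$ with $Sc>2Ric>0$. Let $A:\mathbb R^n\to T$ satisfy $|\Lambda^2A|\le1$ and $Sc^A=Sc$. We recall why $A$ is an isometry.

Choose orthonormal bases with $Ae_i=\lambda_i\bar e_i$ and $\lambda_1\ge\cdots\ge\lambda_n\ge0$. Let $K_{ij}\ge0$ be the sectional curvature of $\bar e_i\wedge\bar e_j$. Then
$$Sc^A=\sum_{i\ne j}K_{ij}\,\lambda_i^2\lambda_j^2. \tag{A.2}$$
So $\lambda_i\lambda_j=1$ whenever $K_{ij}>0$.

Since $Ric(\bar e_n)>0$, one has $\lambda_j\lambda_n=1$ for some $j<n$. Hence
$$1\le\lambda_1\lambda_n\le\lambda_1\lambda_2\le1 .$$
It follows that $\lambda_2=\cdots=\lambda_n=1/\lambda_1$. Since $Sc>2Ric(\bar e_1)$, one has $K_{ij}>0$ for some $i,j\ge2$. Thus $\lambda_2=1$, and all the $\lambda_i$ equal 1.
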